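\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tX}{\tilde X}
\newcommand{\tn}{\tilde\nu}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title{Efficient Fingerprinting: The Exact Information Bound for Climate Change Detection and Attribution with an Estimated Covariance Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

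\begin{document}
\maketitle

\begin{abstract}
Fingerprinting is an errors-in-variables regression whose error covariance must be learned from control runs, the number of which is comparable to the dimension. Existing optimality results select a weight matrix for total least squares within a linear, polynomial or spiked family. We determine the smallest asymptotic covariance attainable by any estimator of the scaling factors. The bound is an explicit integral involving the Mar\v cenko--Pastur solution, and it holds in the local asymptotic minimax and convolution senses. It covers every aspect ratio, bounded or growing ensembles, and known or unknown variability inflation factors. A closed-form, data-driven estimator attains the bound and comes with a consistent variance estimator. Two consequences follow for growing ensembles. The precision of generalized least squares with known covariance can be recovered only when ordinary least squares already achieves it. Total least squares with a nonnegative spectral weight, even the best one, can be inefficient by an arbitrarily large factor.
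\end{abstract}

\section{Introduction}

Detection and attribution studies regress an observed climate field on simulated responses to external forcings, called fingerprints. Their conclusions are read from confidence intervals for the regression coefficients, called scaling factors \citep{AT99}. The fingerprints are averages of noisy simulations, so the regression has errors in its variables. It is usually fitted by total least squares (TLS) after prewhitening \citep{AS03}.

Prewhitening requires the covariance matrix $\Sigma$ of internal variability, which cannot be estimated consistently from the available control runs. \citet{RAP09} therefore used linear shrinkage, and \citet{LL25} tuned it for the variance of the scaling factors. Our starting point is the work of \citet{LL26a}. They prove asymptotic normality of TLS for each fixed monotone polynomial or analytic shrinkage function, allow the simulations to have inflated variability, and propose to minimize the estimated variance over polynomials of a fixed degree. \citet{LL26b} subsequently treated spiked covariances with nonnegative definite spiked weights. \citet{QCC26} show that even the true $\Sigma^{-1}$ need not be the best weight, by optimizing over diagonal weights when $\Sigma$ is diagonal and known.

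Related problems have been solved within the class of spectral shrinkage rules, for portfolio selection \citep{LW17}, signal detection \citep{RMH21} and Hotelling's test \citep{RL25}. \citet{CCS26} give a lower bound over all procedures for adaptive beamforming in fixed dimension. To our knowledge, none of this work answers the following question: \emph{how accurately can any method estimate the scaling factors when the number of control runs is proportional to the dimension?}

We answer it for the model of \citet{LL26a}. First, we compute the information for the scaling factors and prove that it bounds every estimator, including estimators that are given the eigenvalues of $\Sigma$. The main step shows that the conditional mean of the score, given the rotation-invariant part of the data, is asymptotically a spectral statistic. We prove this by integration by parts on the orthogonal group within narrow windows of the sample spectrum. Second, we construct an estimator that attains the bound for all linear combinations of the scaling factors at once. Its central limit theorem includes the data-driven choice of weights. It also covers bounded ensembles with both inflation factors unknown, a case outside Theorem~3.11 of \citet{LL26a}.

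Section~\ref{sec:setup} states the model and assumptions. Section~\ref{sec:method} gives the bound and the estimator, Section~\ref{sec:compare} compares them with existing methods, and Section~\ref{sec:disc} discusses their scope. All proofs are in the Supplementary Material.

\section{Problem Setup}\label{sec:setup}

We observe the independent vectors in $\R^N$
\begin{equation}\label{eq:model}
Y\sim\cN(X\beta,\Sigma),\qquad
\tX_{ik}\sim\cN(X_i,\sigma_X^2\Sigma),\qquad
Z_j\sim\cN(0,\sigma_Z^2\Sigma),
\end{equation}
for $k\le n_i$, $i\le p$ and $j\le m$. The target is $\beta\in\R^p$. Both $X=(X_1,\dots,X_p)$ and $\Sigma$ are unknown.

Let $\tX$ be the $N\times p$ matrix of ensemble means, and put
\[
D=\operatorname{Diag}(1/n_1,\dots,1/n_p),\qquad n=\sum_i n_i-p,\qquad S=\frac1m\sum_jZ_jZ_j^T .
\]
Orthonormal contrasts within the ensembles give $n$ independent vectors $E_1,\dots,E_n\sim\cN(0,\sigma_X^2\Sigma)$, independent of $\tX$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the Loewner order. We assume the following throughout.

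\begin{itemize}
\item[\bf C1] (High-dimensional regime) $p$ is fixed and $N/m\to\gamma\in(0,\infty)$. Each $n_i\ge2$ is constant or tends to infinity, and $n=o(N)$. The parameters $\beta,\sigma_X^2,\sigma_Z^2$ converge, the last two to positive limits.
\item[\bf C2] (Bounded spectrum) The eigenvalues of $\Sigma$ lie in $[t_0,1/t_0]$ for some $t_0>0$.
\item[\bf C3] (Spectral limits) There are a probability measure $H$ and a $p\times p$ matrix-valued measure $G$, with $G(\R)$ positive definite, such that for every continuous $f$,
\[
N^{-1}\tr f(\Sigma)\to\int f\,dH,\qquad N^{-1}X^Tf(\Sigma)X\to\int f\,dG .
\]
\end{itemize}

These conditions follow from those of \citet{LL26a}. No convergence rates are needed. The measure $G$ may be singular with respect to $H$, so the fingerprints may load on isolated spikes. We use the following facts from \citet{S95} and \citet{SC95}.

\begin{lemma}\label{lem:MP}
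The empirical spectral distribution of $S/\sigma_Z^2$ converges almost surely to a compactly supported law $F$. Let $s(z)=\int(\lambda-z)^{-1}dF(\lambda)$. For $z\in\mathbb C^+$, the number $\zeta(z)=z/\{1-\gamma-\gamma zs(z)\}$ is the unique solution in $\mathbb C^+$ of
\begin{equation}\label{eq:MP}
z=\zeta+\gamma\int\frac{t\zeta}{\zeta-t}\,dH(t).
\end{equation}
The function $s$ extends continuously to $\R\setminus\{0\}$, where $F$ has density $\Im s/\pi$.
\end{lemma}

The function $\zeta$ also extends continuously to $\R\setminus\{0\}$; see Lemma~\ref{lem:zeta}. On the bulk $\cB=\{\lambda>0:\Im\zeta(\lambda)>0\}$, define
\[
w(d\lambda)=\frac{\Im\zeta(\lambda)}{\pi\gamma}\,d\lambda,\qquad
\mu(\lambda)=\frac{\lambda}{|\zeta(\lambda)|^2},\qquad
M_j(\lambda)=\gamma\int\frac{t^j\,dG(t)}{|t-\zeta(\lambda)|^2},\quad j=-1,0,1 .
\]

\section{Methodology}\label{sec:method}

Let $\omega=\log\sigma_X^2$ and $\theta=(\beta^T,\omega)^T$. Define the functions of $\theta$
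\[
\kappa=1+e^\omega\beta^TD\beta,\qquad a=e^\omega D\beta/\kappa,\qquad
C=e^\omega D-\kappa aa^T=(e^{-\omega}D^{-1}+\beta\beta^T)^{-1},
\]
which satisfy $C\beta=a$, and
\begin{equation}\label{eq:base}
T=\tX+(Y-\tX\beta)a^T,\qquad \xi_0=\kappa^{-1/2}(Y-\tX\beta),\qquad \xi_l=e^{-\omega/2}E_l\quad(1\le l\le n).
\end{equation}
At the true $\theta$ these are independent, each $\xi_l$ is $\cN(0,\Sigma)$, and $T$ has mean $X$ and covariance $C\otimes\Sigma$. The statistic $T$ is the one underlying the conditional scores of \citet{SC87}.

We distinguish three cases.
\begin{itemize}
\item[(X)] $\sigma_X^2$ is known, and $\sigma_Z^2$ may or may not be known.
\item[(Z)] Only $\sigma_Z^2$ is known, and $n$ is constant. Remark~\ref{rem:Z} treats $n\to\infty$.
\item[(U)] Both factors are unknown.
\end{itemize}
Set $c_1=\dots=c_n=\kappa$ in case (Z), and $c_1=\dots=c_n=1/(n+1)$ otherwise. Put $c_0=c_1-1$ and $\varpi=\sum_{l=0}^nc_l^2$. In limiting formulas, $\beta,\kappa,a,C,\varpi$ stand for their limits.

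\subsection{The Information Bound}

Define a symmetric $(p+1)\times(p+1)$ matrix $\cI$ by the blocks
\begin{align}
\kappa\,\cI_{11}&=\int t^{-1}dG(t)-\int_\cB\big\{M_{-1}-M_0(M_1+C)^{-1}M_0\big\}\,dw,\label{eq:I11}\\
\kappa\,\cI_{12}&=-\int_\cB\mu\,M_0(M_1+C)^{-1}a\,dw,\notag\\
\kappa\,\cI_{22}&=\int_\cB\mu^2\Big\{a^T(M_1+C)^{-1}a+\frac{\varpi}{2\kappa}\Big\}\,dw .\notag
\end{align}
It is positive definite by Lemma~\ref{lem:geometry}. Let
\[
\Xi_*=\cI_{11}^{-1}\ \text{ in case (X)},\qquad
\Xi_*=\big(\cI_{11}-\cI_{12}\cI_{12}^T/\cI_{22}\big)^{-1}\ \text{ in cases (Z) and (U)}.
\]
If all $n_i\to\infty$, as in Condition C1 of \citet{LL26a}, then $a=0$, $C=0$ and $\kappa=1$. Not knowing the inflation factors then costs nothing.

Given a sequence of parameters $(\beta,X,\Sigma,\sigma_X^2,\sigma_Z^2)$, let $\cU_N(R)$ be the set of parameters
\[
\big(\beta',\ OX',\ e^{\phi}O\Sigma O^T,\ e^{\omega'},\ e^{-\phi}\sigma_Z^2\big)
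\]
with $O$ orthogonal, $\|X'-X\|\le N^{1/3}$, and $\|\beta'-\beta\|+|\omega'-\omega|+|\phi|\le R/\sqrt N$. We require $\phi=0$ in cases (X) and (Z), and $\omega'=\omega$ in case (X). Every sequence drawn from these sets satisfies C1--C3 with the same limits, so it has the same $\Xi_*$.

\begin{theorem}\label{thm:lower}
Suppose that C1--C3 hold. Let $\tilde\beta$ be any sequence of estimators.
\begin{itemize}
\item[(i)] If $L:\R^p\to[0,\infty)$ has closed, convex and symmetric sublevel sets, then
\[
\sup_R\ \liminf_{N\to\infty}\ \sup_{\cU_N(R)}\E L\big(\sqrt N(\tilde\beta-\beta')\big)\ \ge\ \int L\,d\cN(0,\Xi_*).
\]
\item[(ii)] Suppose $\sqrt N(\tilde\beta-\beta')$ has the same limit law along all sequences from $\cU_N(R)$, for all $R$. Then that law is the convolution of $\cN(0,\Xi_*)$ with a probability measure.
\end{itemize}
\end{theorem}

The supremum over $O$ expresses that the eigenvectors of $\Sigma$ are unknown. It can be dropped for estimators that are invariant under a common rotation of the data. These include the TLS estimators with linear, polynomial or spiked shrinkage.

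\subsection{An Estimator That Attains the Bound}

We combine a growing number of ridge-weighted estimating equations by the generalized method of moments \citep{H82}, regularized as in \citet{CF00}. The idea of generating nonlinear shrinkage from many ridge weights appears in \citet{KMPT23} for portfolios.

Let $k=k_N\to\infty$ at any rate. For $1\le j\le k$, put
\[
R_j=(S+jI_N)^{-1},\qquad g_j=\{1-m^{-1}\tr(SR_j)\}R_j,
\]
\[
\psi_j(\theta)=\frac{\sqrt\kappa}{N}\,T^Tg_j\xi_0,\qquad
\chi_j(\theta)=-\frac1N\sum_{l=0}^nc_l\big\{\xi_l^Tg_j\xi_l-\sigma_Z^{-2}\tr(SR_j)\big\}.
\]
Outside case (Z) we have $\sum_lc_l=0$, so $\sigma_Z^2$ cancels from $\chi_j$. Stack $\psi_1,\dots,\psi_k,\chi_1,\dots,\chi_k$ into a vector $\Psi(\theta)$. The equation $\psi_j=0$ alone is the TLS score equation for the weight $R_j$.

\medskip
\noindent\textbf{Algorithm 1} (Efficient estimation of $\beta$).
\begin{description}
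\item[Step 1.] Compute $V_X=(Nn)^{-1}\sum_l\|E_l\|^2$, $V_Z=N^{-1}\tr S$, and
\[
\hat\beta_0=(\tX^T\tX-NV_XD)^{-1}\tX^TY,\qquad
V_Y=N^{-1}\|Y-\tX\hat\beta_0\|^2-V_X\hat\beta_0^TD\hat\beta_0 .
\]
Set $\hat\sigma_X^2=V_X/V_Y$ and $\hat\sigma_Z^2=V_Z/V_Y$, using the true value instead for a known factor. Let $\hat\theta_0=(\hat\beta_0^T,\log\hat\sigma_X^2)^T$.
\item[Step 2.] Evaluate all functions of $\theta$ at $\hat\theta_0$, and put $\hat\pi_j=N^{-1}\xi_0^Tg_j\xi_0$. Form the matrix $\hat\Delta$ whose rows corresponding to $\psi_j$ and $\chi_j$ are
\[
\big[\,N^{-1}\tX^Tg_j\tX-\hat\sigma_X^2\hat\pi_jD,\ \ -\hat\pi_ja\,\big]
\quad\text{and}\quad
\big[\,0,\ \ -\varpi\hat\pi_j/\kappa\,\big].
\]
Form the block-diagonal matrix $\hat\Omega$ with the two blocks
\[
\big[\kappa N^{-1}T^TR_iSR_jT\big]_{i,j\le k}\quad\text{and}\quad
\big[2\varpi N^{-1}\xi_0^TR_iSR_j\xi_0\big]_{i,j\le k}.
\]
\item[Step 3.] Compute
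\[
\hat A=(\hat\Omega+N^{-1/4}I)^{-1}\hat\Delta,\qquad \hat\cI=\hat\Delta^T\hat A,\qquad
\hat\theta=\hat\theta_0+\hat\cI^{-1}\hat A^T\Psi(\hat\theta_0).
\]
In case (X), first delete the last column of $\hat\Delta$, and update only $\beta$.
\item[Output.] The first $p$ coordinates $\hat\beta$ of $\hat\theta$, and the upper left $p\times p$ block $\hat\Xi$ of $(\hat\sigma_Z^2\hat\cI)^{-1}$.
\end{description}
These steps are well defined with probability tending to one. Otherwise the output may be chosen arbitrarily.

\begin{theorem}\label{thm:upper}
Suppose that C1--C3 hold. In each of the three cases,
\[
\sqrt N(\hat\beta-\beta)\stackrel{D}{\longrightarrow}\cN(0,\Xi_*),\qquad \hat\Xi\stackrel{P}{\longrightarrow}\Xi_* .
\]
The same holds along every sequence from $\cU_N(R)$. Hence $\hat\beta$ gives equality in Theorem~\ref{thm:lower}(i) whenever $L$ is also bounded and continuous.
\end{theorem}

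\begin{remark}\label{rem:Z}
If only $\sigma_Z^2$ is known and $n\to\infty$, the bound is that of case (X). It is attained by running case (X) with $\sigma_X^2$ replaced by the estimator $\sigma_Z^2V_X/V_Z$ of \citet{LL26a}.
\end{remark}

\subsection{Related Inferences}

By Theorem~\ref{thm:upper}, the interval $\hat\beta_i\pm z_{1-\alpha/2}(\hat\Xi_{ii}/N)^{1/2}$ and the region
\[
\{\beta:N(\hat\beta-\beta)^T\hat\Xi^{-1}(\hat\beta-\beta)\le\chi^2_{p,1-\alpha}\}
\]
have asymptotic coverage $1-\alpha$, uniformly over $\cU_N(R)$. The optimality in Theorem~\ref{thm:lower}(ii) holds in the Loewner order. Precision for one forcing therefore need not be traded against precision for another.

\section{Comparison with Weighted Total Least Squares}\label{sec:compare}

For a bounded continuous $g$, let $\Xi(g)$ be the limit in probability of
\[
\kappa N\{X^Tg(S)X\}^{-1}\big[X^Tg(S)\Sigma g(S)X+\tr\{(g(S)\Sigma)^2\}\,C\big]\{X^Tg(S)X\}^{-1},
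\]
assuming that $N^{-1}X^Tg(S)X$ has a nonsingular limit. For $g=1/f$, this is the asymptotic covariance in Theorem~3.3 of \citet{LL26a}. When all $n_i\to\infty$, it is also the covariance in their Theorems~3.8 and~3.11.

\begin{proposition}\label{prop:compare}
(i) Under C1--C3, $\Xi(g)\succeq\cI_{11}^{-1}$ for every such $g$.

(ii) Let $p=1$, $n_1\to\infty$ and $\gamma>1$. Let $\Sigma=I_N+\gamma vv^T$ and $X=\sqrt N(u+v)$, with $u,v$ orthonormal. Then
\[
\Xi_*<2,\qquad\text{whereas}\qquad \Xi(g)\ge(1+\gamma)/9\quad\text{for every }g\ge0 .
\]
\end{proposition}

Part (ii) applies to the weight families of \citet{LL25,LL26a,LL26b}. Raising the polynomial degree cannot close the gap, because for large $\gamma$ a nearly efficient weight must change sign. The leading sample eigenvector captures only part of $v$, so even discarding it leaves much of the noise along $v$. A related effect in portfolio selection is the dispersion bias of \citet{GPS22}.

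Put $G_j=\int t^jdG(t)$. When all $n_i\to\infty$, generalized least squares with known $\Sigma$ has covariance $G_{-1}^{-1}$, and the unweighted estimator has covariance $G_0^{-1}G_1G_0^{-1}$.

\begin{corollary}\label{cor:GLS}
Suppose that C1--C3 hold and all $n_i\to\infty$. For every $\gamma>0$,
\[
G_{-1}^{-1}\preceq\Xi_*\preceq G_0^{-1}G_1G_0^{-1},
\]
and $\Xi_*=G_{-1}^{-1}$ if and only if the two outer matrices are equal.
\end{corollary}

Equality of the outer matrices is the limiting form of the condition of \citet{K68}, that the column space of $X$ is invariant under $\Sigma$.

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:lower} and~\ref{thm:upper} settle first-order efficiency for model \eqref{eq:model} under C1--C3. The second integral in \eqref{eq:I11} is the exact loss of information caused by not knowing $X$ and $\Sigma$.

The bound concerns an unstructured covariance matrix. Correct assumptions on its eigenvectors, such as stationarity or banding, may permit a smaller variance. Our proofs use normality and a bounded spectrum. The results are asymptotic, and we have not studied Algorithm~1 numerically. Its ridge values and penalty were chosen to keep the proofs simple, and they may need tuning in finite samples.

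\clearpage
\setcounter{section}{0}\renewcommand{\thesection}{S.\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S.\arabic{equation}}
\begin{center}\large\bf Supplementary Material\end{center}

In the proofs we divide the control runs by $\sigma_Z$, so that $\E S=\Sigma$. This replaces the ridge values $j$ by $r_j=j/\sigma_Z^2$ and the penalty by $\rho=\sigma_Z^2N^{-1/4}$. It multiplies $\Psi,\hat\Delta,\hat\Omega,\hat\cI$ by $\sigma_Z^2$ and leaves $\hat\theta$ unchanged.

The letter $K$ denotes a constant that may change from line to line. The letter $\Gamma$ denotes a vector or matrix of independent standard normal variables. We write $O_L(\epsilon)$ for a variable whose $L^q$ norm is $O(\epsilon)$ for every $q<\infty$. By the standard tail bound for the norm of a Gaussian matrix, $\|S\|=O_L(1)$ and $\mathbb P(\|S\|\le K)\to1$. The quadratic forms below are therefore uniformly integrable, and their limits in probability are also limits in mean.

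\section{Technical Lemmas}

Put $b(z)=z/\zeta(z)=1-\gamma-\gamma zs(z)$. On $\cB$ define
\[
d(\lambda)=(1-\gamma)/\lambda-2\gamma\Re s(\lambda),
\]
which is the precision shrinkage function of \citet{LP11}.

\begin{lemma}\label{lem:zeta}
(a) For $z\in\mathbb C^+$, we have $\gamma\int t^2|t-\zeta|^{-2}dH\le1$ and $|\zeta-z|\le K$.

(b) The function $\zeta$ extends continuously to $\R\setminus\{0\}$ and analytically across $\cB$. We have $\lambda F(d\lambda)=\mu\,w(d\lambda)$, and on $\cB$,
\[
\gamma\int\frac{t^2dH}{|t-\zeta|^2}=1,\qquad \gamma\int\frac{t\,dH}{|t-\zeta|^2}=\mu .
\]

(c) $\int_\cB\lambda^2d(\lambda)^2\,dF=\gamma+\int\mu^2dw$.
\end{lemma}

\begin{proof}
Write \eqref{eq:MP} as $z=\zeta+\gamma\int t\,dH+\gamma\int t^2(\zeta-t)^{-1}dH$. Its imaginary part is
\[
\Im z=\Im\zeta\,\Big\{1-\gamma\int t^2|t-\zeta|^{-2}dH\Big\}.
\]
Together with the Cauchy--Schwarz inequality, this gives (a).

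Since $-1/\zeta=\gamma s-(1-\gamma)/z$ and $\zeta$ is locally bounded, Lemma~\ref{lem:MP} gives continuity and $\lambda F(d\lambda)=\mu\,w(d\lambda)$. The two integrals in (b) come from the imaginary parts of $z$ and $z/\zeta$. On $\cB$, the derivative $dz/d\zeta=1-\gamma\int t^2(t-\zeta)^{-2}dH$ has positive real part, because $(t-\zeta)^2$ is never a positive number. The inverse function theorem gives analyticity.

For (c), let $\varphi(z)=b(b-1+\gamma)^2/z$. By \eqref{eq:MP},
\[
b-1=\gamma\int\frac{t\,dH}{\zeta-t},\qquad b(b-1+\gamma)=\gamma z\int\frac{dH}{\zeta-t},
\]
so (a) shows that $\varphi$ is bounded on $\mathbb C^+$. Also $\varphi(z)\sim\gamma^2/z$ at infinity. Cauchy's theorem on a large half disc gives $\int\Im\varphi(\lambda)\,d\lambda=-\pi\gamma^2$. On $\R\setminus\{0\}$,
\[
\Im\varphi=\lambda^{-1}\Im b\,\{(2\Re b-1+\gamma)^2-|b|^2\}.
\]
This vanishes off $\cB$ and equals $-\pi\gamma F'(\lambda)(\lambda^2d^2-\lambda\mu)$ on $\cB$, which proves (c).
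\end{proof}

For $r>0$, write $R(r)=(S+rI)^{-1}$ and $b_r=1-m^{-1}\tr SR(r)\in[0,1]$. Identity \eqref{eq:two} below is a quantitative rearrangement of the two-resolvent formula of \citet{LL26a}.

\begin{lemma}\label{lem:resolvent}
Fix $r_0>0$. Let $R=R(r)$ and $R'=R(r')$. Let $A$ be deterministic and bounded, and let $u,v$ be vectors independent of $S$ with norms $O_L(1)$. Uniformly in $r,r'\ge r_0$,
\begin{align}
u^TRASR'v&=b_{r'}u^TRA\Sigma R'v-\frac{\tr(RA\Sigma)}m\,u^TRSR'v+O_L\Big(\frac{N^{-1/2}}{rr'}\Big),\label{eq:ibp}\\
u^T\Sigma^{-1}SRv&=b_ru^TRv+O_L(N^{-1/2}/r),\label{eq:one}\\
N^{-1}\tr SR&=b_rN^{-1}\tr\Sigma R+O_L(N^{-1}/r),\label{eq:trace}\\
b_rb_{r'}u^TR\Sigma R'v&=u^TRSR'v+O_L\big(N^{-1/2}/(rr')\big).\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
Condition on $u,v$. Apply Gaussian integration by parts to the first factor of $S=ZZ^T/m$, using $\partial R/\partial Z_{ik}=-R(e_iZ_k^T+Z_ke_i^T)R/m$. The error term in \eqref{eq:ibp} then has mean
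\[
-m^{-1}\E\,u^TR(A\Sigma R'+\Sigma A^TR)SR'v=O\big(N^{-1}/(rr')\big).
\]
As functions of $Z$, the matrices $S$ and $rR$ have differentials of norm at most $KN^{-1/2}\|S\|^{1/2}$, with Frobenius norms on both sides. The Gaussian Poincar\'e inequality in $L^q$ now gives \eqref{eq:ibp}. For normalized traces in place of bilinear forms, the gradient gains a factor $N^{-1/2}$, and the error is $O_L(N^{-1}/(rr'))$.

Multiply by $r$ and let $r\to\infty$. The choice $A=\Sigma^{-1}$ gives \eqref{eq:one}, and the trace version with $A=I$ gives \eqref{eq:trace}. The latter says that $b_r(1+m^{-1}\tr\Sigma R)=1+O_L(N^{-1})$. Multiplying \eqref{eq:ibp} with $A=I$ by $b_r$ therefore gives \eqref{eq:two}.
\end{proof}

For any positive sequence $r_j\to\infty$, the functions $(\lambda+r_j)^{-1}$ span a dense subspace of $C^1[0,K]$. Indeed, the closed span contains $\lambda^i=\lim_jr_j\lambda^i/(\lambda+r_j)$ for every $i\ge0$, by induction on $i$. We call this the \emph{density of ridge functions}.

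Call a random matrix $u$ with $N$ rows and a fixed number of columns \emph{stable} if it is independent of $S$, $\|u\|=O_L(1)$, and $u^Tf(\Sigma)u\to\int f\,dG_u$ in probability for all continuous $f$ and a deterministic measure $G_u$. Formula \eqref{eq:sub} below is well known; see \citet{BMP07}.

\begin{lemma}\label{lem:sub}
If $u$ is stable, the measure $I\mapsto u^T1_I(S)u$ converges weakly in probability to a compactly supported measure $\nu_u$. The measure $\tn_u(d\lambda)=\lambda\nu_u(d\lambda)$ satisfies
\begin{equation}\label{eq:sub}
\int\frac{d\tn_u(\lambda)}{\lambda-z}=\int\frac{t\,dG_u(t)}{t-\zeta(z)}.
\end{equation}
On $\cB$, it has density $\gamma\int t|t-\zeta|^{-2}dG_u$ with respect to $w$. If $u$ is a vector and $\zeta=\zeta(\lambda+i\eta)$ with $\eta>0$, then
\begin{equation}\label{eq:poisson}
\tn_u([\lambda-\eta,\lambda+\eta])\le2\eta\,\Im\zeta\int\frac{t\,dG_u(t)}{|t-\zeta|^2}.
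\end{equation}
If $G_u\le KH$, then $\tn_u$ is concentrated on $\cB$. In particular, $\tn_u=w$ for $u=\Sigma^{1/2}\Gamma/\sqrt N$.
\end{lemma}

\begin{proof}
By \eqref{eq:one} and $b_r\to b(-r)>0$, bilinear forms of $\{b(-r)\Sigma+rI\}R(r)-I$ tend to zero. Hence $u^TR(r)u\to\int\{b(-r)t+r\}^{-1}dG_u$ for all $r>0$. This gives weak convergence, and \eqref{eq:sub} follows by analytic continuation. Taking imaginary parts gives the density and \eqref{eq:poisson}.

If $G_u\le KH$, the integral in \eqref{eq:poisson} is bounded by Lemma~\ref{lem:zeta}(a). Then $\tn_u$ is absolutely continuous with Lebesgue density at most $K\Im\zeta(\lambda)$, which vanishes off $\cB$. The last claim follows from Lemma~\ref{lem:zeta}(b).
\end{proof}

The next lemma says that $\Sigma^{-1}$ acts almost as a scalar on a narrow window of the sample spectrum.

\begin{lemma}\label{lem:local}
Let $J\subset\cB$ be compact and let $u$ be a stable vector. For an interval $I\subset J$ of length at most $\eta$ and midpoint $\lambda_I$, put $P=1_I(S)$ and $B_0=\Sigma^{-1}-d(\lambda_I)I_N$. Then
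\[
u^TPu,\qquad u^TPB_0Pu,\qquad u^TPB_0(S-\lambda_II_N)Pu
\]
converge in probability to limits bounded in absolute value by $K\eta$, $K\eta^2$ and $K\eta^3$, respectively. The constant does not depend on $I$, and depends on $u$ only through an upper bound on $G_u(\R)$.
\end{lemma}

\begin{proof}
Put $\partial f(\lambda)=\int\{f(\lambda)-f(x)\}(\lambda-x)^{-1}dF(x)$. For $f=1/(\lambda+r)$ and $g=\lambda/(\lambda+r')$, identity \eqref{eq:ibp} with $A=\Sigma^{-1}$ gives
\[
u^Tf(S)\Sigma^{-1}g(S)u\ \longrightarrow\ \int\big\{(1-\gamma)fg/\lambda+\gamma f\,\partial g+\gamma g\,\partial f\big\}\,d\nu_u .
\]
By the density of ridge functions, this holds whenever $f$ and $g/\lambda$ are $C^1$. Suppose $f,g$ are supported in a compact neighbourhood $J'\subset\cB$ of $J$. Splitting the difference quotients into principal values turns the limit into
\begin{equation}\label{eq:kernel}
\int d(\lambda)f(\lambda)g(\lambda)\,d\nu_u-\gamma\iint f(\lambda)g(x)\,
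\frac{F'(x)\nu_u'(\lambda)-F'(\lambda)\nu_u'(x)}{\lambda-x}\,d\lambda\,dx .
\end{equation}
By Lemmas~\ref{lem:zeta} and~\ref{lem:sub}, the functions $d$, $F'$ and $\nu_u'$ are bounded and Lipschitz on $J'$, with constants as in the statement. So the kernel in \eqref{eq:kernel} is bounded.

Since $|u^Tf(S)\Sigma^{-1}g(S)u|\le K\|f(S)u\|\,\|g(S)u\|$, approximation in $L^2(\nu_u)$ and $L^2(d\lambda)$ extends \eqref{eq:kernel} to bounded piecewise continuous functions supported in $J$. Take $f=1_I$, with $g=1_I$ or $g=(\lambda-\lambda_I)1_I$.
\end{proof}

\section{Projection of the Score}\label{sec:score}

We slightly enlarge the law of the variables \eqref{eq:base}. Let $0\le\delta\le N^{-1/2}\log N$, and let
\begin{equation}\label{eq:law}
T=X+(1+\delta)^{1/2}\Sigma^{1/2}\Gamma C^{1/2},\qquad \xi_0,\dots,\xi_n,Z_1,\dots,Z_m\sim\cN(0,\Sigma)
\end{equation}
be independent. Model \eqref{eq:model} is the case $\delta=0$. Let $\cG$ be the $\sigma$-field generated by all inner products among these vectors and the columns of $T$. For $h=(h_1^T,h_2)^T\in\R^p\times\R$, define
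\begin{equation}\label{eq:score}
y=\frac{\Sigma^{-1}\{Xh_1-(T-X)\beta h_2\}}{\sqrt N},\qquad
\ell_h=\frac{y^T\xi_0}{\sqrt\kappa}+\frac{h_2}{2\kappa\sqrt N}\sum_{l=0}^nc_l(\xi_l^T\Sigma^{-1}\xi_l-N).
\end{equation}
Section~\ref{sec:prooflower} identifies $\ell_h$ as the score of a submodel, up to a negligible error.

The matrix $(T/\sqrt N,y)$ is stable. Its measure has the blocks
\[
G_{TT}=G+tCH,\qquad G_{Ty}=t^{-1}Gh_1-ah_2H,\qquad G_{yy}=t^{-2}h_1^TGh_1+t^{-1}h_2^2\beta^Ta\,H .
\]
Let $\tn_{TT},\tn_{Ty},\tn_{yy}$ be the corresponding blocks from Lemma~\ref{lem:sub}. Taking densities with respect to the trace of this matrix measure, and writing $+$ for the pseudoinverse, define
\[
Q_*=\tn_{TT}^{+}\tn_{Ty},\qquad \nu_\perp=\tn_{yy}-Q_*^T\tn_{TT}Q_*,\qquad V_h=\int Q_*^T\,d\tn_{TT}\,Q_* .
\]
Thus $Q_*(\lambda)$ is the regression coefficient of $y$ on $T/\sqrt N$ at the eigenvalue $\lambda$, and $\nu_\perp$ is the residual measure. It satisfies $0\le\nu_\perp\le\tn_{y-Tx/\sqrt N}$ for every $x\in\R^p$.

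\begin{lemma}\label{lem:geometry}
The measure $\nu_\perp$ is concentrated on $\cB$. The matrix $\cI$ is positive definite, and
\begin{equation}\label{eq:split}
h^T\cI h=\frac{V_h}\kappa+\frac{\varpi h_2^2}{2\kappa^2}\int\mu^2dw .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\zeta(\lambda+i\eta)$. Put $\alpha=1/\Re\zeta$ if $|\Re\zeta|\ge t_0/2$, and $\alpha=0$ otherwise. In both cases $|t^{-1}-\alpha|\le K|t-\zeta|$ on $[t_0,1/t_0]$. For $u=y-\alpha Th_1/\sqrt N$,
\[
G_u\le(t^{-1}-\alpha)^2h_1^TGh_1+KH .
\]
Hence \eqref{eq:poisson} and Lemma~\ref{lem:zeta}(a) give $\nu_\perp([\lambda-\eta,\lambda+\eta])\le K\eta\Im\zeta$. As in Lemma~\ref{lem:sub}, $\nu_\perp$ is concentrated on $\cB$. Thus $V_h=\tn_{yy}(\R)-\nu_\perp(\cB)$.

On $\cB$, the $w$-densities of $\tn_{TT}$ and $\tn_{Ty}$ are $M_1+C$ and $M_0h_1-\mu ah_2$. The $h_2^2$ part of $\tn_{yy}$ is concentrated on $\cB$ by Lemma~\ref{lem:sub}. Its other part has total mass $h_1^TG_{-1}h_1$ and $w$-density $h_1^TM_{-1}h_1$ on $\cB$. Substitution gives \eqref{eq:split}.

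If $h^T\cI h=0$, then $h_2=0$ and $V_h=0$. It follows that $0=\tn_{Ty}(\R)=G(\R)h_1$, so $h=0$.
\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}\label{prop:key}
For every $h$, $\ \limsup_N\E\{(\E[\ell_h\mid\cG])^2\}\le h^T\cI h$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the sample eigenbasis.}
Let $m_+=m+n+1$ and $\mathbf Z=(\xi_0,\dots,\xi_n,Z_1,\dots,Z_m)$. In this proof only, $S=\mathbf Z\mathbf Z^T/m_+$. The preceding lemmas apply because $N/m_+\to\gamma$.

Choose a singular value decomposition of $\mathbf Z$ uniformly at random, with left and right orthogonal factors $U$ and $V$, and write $S=U\Lambda U^T$. Put
\[
B=U^T\Sigma^{-1}U,\qquad \Theta=\Lambda B-B\Lambda,\qquad \check u=U^Tu .
\]
The Gaussian density of $\mathbf Z$ is proportional to $\exp\{-m_+\tr(B\Lambda)/2\}$, and Lebesgue measure is invariant under left and right rotations. So $V$ is Haar distributed and independent of $(U,\Lambda,T)$. Given $(\Lambda,T)$, the matrix $U$ has Haar density proportional to $\exp\{-m_+\tr(B\Lambda)/2\}$.

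Let $\cF=\sigma(\Lambda,T,\check T)$, $\bar y=\E[\check y\mid\cF]$ and $\bar B=\E[B\mid\cF]$. Since $\cG\subset\sigma(\cF,V)$, it suffices to bound the second moment of $\E[\ell_h\mid\cF,V]$. Its linear part is odd in $V$ and has second moment $\kappa^{-1}\E\,\bar y^T\Lambda\bar y$. Its quadratic part is even in $V$ and equals
\[
\frac{h_2}{2\kappa\sqrt N}\big\{\tr(c^\circ W^\circ)+(\tr c)(\tr\bar B\Lambda-N)\big\}.
\]
Here $W=\mathbf Z^TU\bar BU^T\mathbf Z$, $c=\operatorname{Diag}(c_0,\dots,c_n,0,\dots,0)$, and $\circ$ denotes the traceless part.

The variable $\tr\bar B\Lambda$ has mean $N$ and variance at most $2N/m_+$, and $\tr c$ is bounded. So the second term is negligible. Conjugation acts irreducibly on traceless symmetric matrices, and averaging over $V$ gives
\[
\E[\{\tr(c^\circ W^\circ)\}^2\mid\cF]
=\frac{2m_+^2\|c^\circ\|_F^2}{(m_+-1)(m_++2)}\Big[\tr\{(\bar B\Lambda)^2\}-\frac{(\tr\bar B\Lambda)^2}{m_+}\Big].
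\]
We have $\|c^\circ\|_F^2\le\varpi$ and $\E(\tr\bar B\Lambda)^2\ge N^2$. By Lemma~\ref{lem:zeta}(c) and \eqref{eq:split}, it remains to prove
\begin{equation}\label{eq:goals}
\limsup_N\E\,\bar y^T\Lambda\bar y\le V_h,\qquad
\limsup_NN^{-1}\E\tr\{(\bar B\Lambda)^2\}\le\int_\cB\lambda^2d(\lambda)^2\,dF .
\end{equation}

\emph{Step 2: exact identities.}
For orthonormal vectors $e_i$, put $A_{ij}=e_ie_j^T-e_je_i^T$. Let $\partial_{ij}$ be the derivative along $U\mapsto U\exp(xA_{ij})$ at $x=0$. If $u$ is a function of $T$, then
\[
\partial_{ij}\check u=-A_{ij}\check u,\qquad \partial_{ij}B=BA_{ij}-A_{ij}B .
\]
The log density of $U$ has derivative $m_+e_i^T\Theta e_j$. Invariance of Haar measure gives the Schwinger--Dyson identity
\begin{equation}\label{eq:SD}
\E[\partial_{ij}f\mid\Lambda,T]=-m_+\E[f\,e_i^T\Theta e_j\mid\Lambda,T].
\end{equation}
Given $\cF$, the matrix $U$ ranges over a coset of the group of rotations fixing $\check T$, with the same density up to normalization. Hence \eqref{eq:SD} also holds given $\cF$, for $\cF$-measurable $e_i,e_j$ orthogonal to the columns of $\check T$.

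Let $\Pi$ be an $\cF$-measurable orthogonal projection with $\Pi\check T=0$, and let $(e_i)$ be an orthonormal basis of its range. Take $f=e_j^T\check y$ and sum over $j\ne i$. Then take $f=1$. This gives
\begin{equation}\label{eq:first}
(\tr\Pi-1)\,\Pi\bar y=-m_+\E[\Pi\Theta\Pi\check y\mid\cF],\qquad \Pi(\Lambda\bar B-\bar B\Lambda)\Pi=0 .
\end{equation}

Next let $I$ be an interval containing $n_I$ eigenvalues, and put $P=1_I(\Lambda)$. A subscript $I$ on a matrix denotes its restriction to these coordinates. Let $v$ be the restriction of $\check u$, where $u$ is a function of $T$. We claim that
\begin{equation}\label{eq:second}
m_+\E\|\Theta_Iv\|^2=\E\big[\tr(\Lambda_I)\,v^TB_Iv+\tr(B_I)\,v^T\Lambda_Iv-n_I\,v^TB_I\Lambda_Iv-\tr(B_I\Lambda_I)\|v\|^2\big].
\end{equation}
To see this, apply \eqref{eq:SD} to $f=v_j(\Theta_Iv)_i$ and sum over the coordinates $i,j$ of the block. Differentiating $v_j$ contributes $(n_I-1)v^T\Theta_Iv$, which is zero by antisymmetry. With $A=A_{ij}$,
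\[
\partial_{ij}(\Theta_Iv)=(-\Lambda_IAB_I-B_IA\Lambda_I+AB_I\Lambda_I+B_I\Lambda_IA)v .
\]
Applying $\sum_{i,j}v_je_i^TMA_{ij}x=\tr(M)v^Tx-x^TMv$ to these four terms gives \eqref{eq:second}. Its right side is unchanged if multiples of the identity are subtracted from $\Lambda_I$ and $B_I$.

\emph{Step 3: the first bound in \eqref{eq:goals}.}
Let $J\subset\cB$ be a finite union of compact intervals. Partition it into intervals $I$ with lengths in $[\eta/2,\eta]$. Constants may now depend on $J$, but not on $\eta$ or $I$.

The density of $\nu_{TT}$ is uniformly positive definite on $J$, so $x_I=\nu_{TT}(I)^{-1}\nu_{Ty}(I)$ is bounded. Put $u_I=y-Tx_I/\sqrt N$. In \eqref{eq:second}, subtract $\lambda_I$ from $\Lambda_I$ and $d(\lambda_I)$ from $B_I$. Apply Lemma~\ref{lem:local} to $u_I$, and also to $\Gamma/\sqrt N$ to handle the traces. After division by $m_+$, the four terms have limits of orders $\eta^2\cdot\eta^2$, $\eta^2\cdot\eta^2$, $\eta\cdot\eta^3$ and $\eta^3\cdot\eta$. Hence
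\begin{equation}\label{eq:eta4}
\limsup_N\E\|P\Theta P\check u_I\|^2\le K\eta^4 .
\end{equation}

Let $\Pi$ project onto the part of the range of $P$ orthogonal to $\check T$. Then $\Pi\check y=\Pi\check u_I$. By the choice of $x_I$, we have $N^{-1/2}\check T^TP\check u_I\to0$, while $N^{-1}\check T^TP\check T$ has a positive definite limit. So $\|\Pi\check y-P\check u_I\|\to0$ in probability and in $L^2$. Also $(\tr\Pi-1)/m_+\to\gamma F(I)\ge\eta/K$. Thus \eqref{eq:first} and \eqref{eq:eta4} give
\begin{equation}\label{eq:eta2}
\limsup_N\E\big\|\E[P\check u_I\mid\cF]\big\|^2\le K\eta^2 .
\end{equation}
Here the $\cF$-measurable event $(\tr\Pi-1)/m_+<\gamma F(I)/2$ contributes $o(1)$ by uniform integrability.

Now $P(\check y-\bar y)=P\check u_I-\E[P\check u_I\mid\cF]$, and there are at most $K/\eta$ intervals. Therefore
\[
\liminf_N\E\,(\check y-\bar y)^T\Lambda(\check y-\bar y)\ge\sum_I\{\tn_{u_I}(I)-K\eta^2\}\ge\nu_\perp(J)-K\eta .
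\]
Subtract this from $\E\,\check y^T\Lambda\check y\to\tn_{yy}(\R)$. Let $\eta\to0$ and then $J\uparrow\cB$. By Lemma~\ref{lem:geometry}, this proves the first bound.

\emph{Step 4: the second bound in \eqref{eq:goals}.}
In \eqref{eq:first}, let $\Pi$ project onto the whole orthogonal complement of $\check T$. Then $\Lambda\bar B-\bar B\Lambda$ has rank at most $2p$, so
\[
\sum_{i,j}(\lambda_i-\lambda_j)^2\bar B_{ij}^2\le K\|S\|^2 .
\]
Split $\tr\{(\bar B\Lambda)^2\}=\sum_{i,j}\lambda_i\lambda_j\bar B_{ij}^2$ into three parts, using the partition of Step~3 and a number $\epsilon>0$.

Pairs with $|\lambda_i-\lambda_j|\ge\epsilon$ contribute at most $K\epsilon^{-2}\|S\|^4$. Each row with $\lambda_i\notin J$, or with $\lambda_i$ within $\epsilon$ of an endpoint of the partition, contributes at most $t_0^{-2}\|S\|\lambda_i$. All remaining pairs lie in a common interval. By Jensen's inequality, their expected contribution is at most $\sum_I(\lambda_I+\eta)^2\E\tr B_I^2$.

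Lemma~\ref{lem:local}, applied to $\Sigma^{-1/2}\Gamma/\sqrt N$ and to $\Gamma/\sqrt N$, gives
\[
\lim N^{-1}\tr B_I^2=d(\lambda_I)\lim N^{-1}\tr B_I+O(\eta^2)=d(\lambda_I)^2F(I)+O(\eta^2).
\]
Let $N\to\infty$, then $\epsilon\to0$, then $\eta\to0$, and finally $J\uparrow\cB$. Since $\lambda F(d\lambda)$ is concentrated on $\cB$, the second bound follows.
\end{proof}

\section{Proof of Theorem \ref{thm:upper} and Remark \ref{rem:Z}}

We continue under \eqref{eq:law}, with data obtained by inverting \eqref{eq:base} at $\theta$. Write $\Psi=\Psi(\theta)$, which is $\cG$-measurable, and $\pi_j=N^{-1}\tr g_j\Sigma$. Define deterministic matrices and a statistic by
\begin{gather*}
\Omega_N=N\E\Psi\Psi^T,\qquad \Delta_Nh=\sqrt N\,\E\Psi\ell_h,\\
A_N=(\Omega_N+\rho I)^{-1}\Delta_N,\qquad \cI_N=\Delta_N^TA_N,\qquad W_N=\sqrt NA_N^T\Psi .
\end{gather*}
Conditioning on $(T,S)$ shows that the rows of $\Delta_N$ are the expectations of
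\begin{equation}\label{eq:Delta}
\big[N^{-1}X^Tg_jX,\ -(1+\delta)\pi_ja\big]\quad\text{and}\quad\big[0,\ -\varpi\pi_j/\kappa\big].
\end{equation}
By \eqref{eq:trace}, the conditional mean of $\chi_j$ is $O_L(N^{-1}/j)$. Up to this negligible term, $\Omega_N$ is block diagonal, and its blocks are the expectations of
\begin{equation}\label{eq:Omega}
\big[\kappa N^{-1}T^Tg_i\Sigma g_jT\big]_{i,j}\quad\text{and}\quad\big[2\varpi N^{-1}\tr g_i\Sigma g_j\Sigma\big]_{i,j}.
\end{equation}
By the Poincar\'e inequality, as in Lemma~\ref{lem:resolvent}, the entries of \eqref{eq:Delta} and \eqref{eq:Omega} differ from their means by $O_L(N^{-1/2}/j)$ and $O_L(N^{-1/2}/(ij))$. These bounds are square summable. The errors are therefore $O_p(N^{-1/2})$ in Frobenius norm, whatever the value of $k$. Similarly, $\|\Delta_N\|=O(1)$ and $\sqrt N\|\Psi\|=O_p(1)$.

\begin{lemma}\label{lem:central}
We have $\cI_N\to\cI$, $\|A_N\|=O(N^{1/8})$ and $W_N\to\cN(0,\cI)$ in distribution. For every $h$, $\E[\ell_h\mid\cG]-h^TW_N\to0$ in $L^2$.
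\end{lemma}

\begin{proof}
We have $h^T\cI_Nh=\max_x\{2x^T\Delta_Nh-x^T\Omega_Nx-\rho\|x\|^2\}$. Fix $x$ with finitely many nonzero coordinates. Its $\psi$- and $\chi$-coordinates are the coefficients of a vector-valued combination $Q$ and a scalar combination $q$ of the functions $(\lambda+r_j)^{-1}$. By Lemmas~\ref{lem:zeta}--\ref{lem:sub}, the objective converges to
\[
2\int Q^Td\tn_{Ty}-\kappa\int Q^Td\tn_{TT}\,Q-\frac{2\varpi h_2}\kappa\int q\mu\,dw-2\varpi\int q^2dw .
\]
By the density of ridge functions and \eqref{eq:split}, the supremum of this over $x$ is $h^T\cI h$. Thus $\liminf h^T\cI_Nh\ge h^T\cI h$.

On the other hand, expanding the square gives
\[
0\le\E\big(\E[\ell_h\mid\cG]-h^TW_N\big)^2=\E\big(\E[\ell_h\mid\cG]\big)^2-h^T\cI_Nh-\rho\|A_Nh\|^2 .
\]
Proposition~\ref{prop:key} now gives the $L^2$ convergence, together with $\cI_N\to\cI$ and $\rho\|A_N\|^2\to0$. In particular, $A_N^T\Omega_NA_N\to\cI$.

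Given $(T,S)$, the variable $h^TW_N$ is, up to $o_p(1)$, a linear form plus a centered quadratic form in standard normal variables. The quadratic form has operator norm $O(N^{-3/8})$. The conditional variance is $h^TA_N^T\Omega_NA_Nh+O_p(N^{-1/4})$. Diagonalizing the quadratic form shows that the conditional characteristic function converges in probability to that of $\cN(0,h^T\cI h)$.
\end{proof}

\begin{lemma}\label{lem:expand}
Uniformly for $\|\theta'-\theta\|\le R/\sqrt N$,
\[
\Psi(\theta')=\Psi(\theta)-\Delta_N(\theta'-\theta)+O_p(N^{-1}\log N).
\]
\end{lemma}

\begin{proof}
Let dots denote derivatives in a direction $(\dot\beta,\dot\omega)$, with the data held fixed. From the definitions,
\begin{equation}\label{eq:dots}
\dot\kappa/\kappa=2a^T\dot\beta+(1-\kappa^{-1})\dot\omega,\qquad
\dot a+aa^T\dot\beta=C(\dot\beta+\beta\dot\omega)/\kappa .
\end{equation}
Hence
\begin{gather*}
\dot T=-T\dot\beta a^T+\kappa^{-1/2}\xi_0(\dot\beta+\beta\dot\omega)^TC,\\
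\dot\xi_0=-\kappa^{-1/2}T\dot\beta-\tfrac12(1-\kappa^{-1})\dot\omega\xi_0,\qquad
\dot\xi_l=-\tfrac12\dot\omega\xi_l\quad(l\ge1).
\end{gather*}
Up to errors $O_L(N^{-1/2}\log N/j)$, the forms $N^{-1}T^Tg_jT$, $N^{-1}T^Tg_j\xi_0$ and $N^{-1}\xi_l^Tg_j\xi_l$ equal $N^{-1}X^Tg_jX+\pi_jC$, $0$ and $\pi_j$. With the same error,
\[
\dot\psi_j=-N^{-1}X^Tg_jX\dot\beta+\pi_ja\dot\omega,\qquad
\dot\chi_j=\pi_j\{c_0(1-\kappa^{-1})+nc_1\}\dot\omega=\varpi\pi_j\dot\omega/\kappa .
\]
In case (Z), the derivatives of the $c_l$ multiply terms of order $N^{-1/2}/j$, and are absorbed in the error. Near $\theta$, the second derivatives of $\psi_j$ and $\chi_j$ are $O_p(1)/j$, uniformly in $j$. Taylor's theorem and \eqref{eq:Delta} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} and Remark \ref{rem:Z}]
Take $\delta=0$. The normalized quadratic forms in Step~1 have variances $O(N^{-1})$. Comparing their means gives $\hat\theta_0-\theta=O_p(N^{-1/2})$ and $\hat\sigma_Z^2/\sigma_Z^2\to1$. By \eqref{eq:two}, \eqref{eq:Delta} and \eqref{eq:Omega},
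\[
\|\hat\Delta-\Delta_N\|_F+\|\hat\Omega-\Omega_N\|_F=O_p(N^{-1/2}).
\]
Since $\hat\Omega$ is nonnegative definite,
\[
\hat A-A_N=(\hat\Omega+\rho I)^{-1}\{\hat\Delta-\Delta_N-(\hat\Omega-\Omega_N)A_N\}=O_p(N^{1/4-1/2+1/8})=o_p(1).
\]
Thus $\hat\cI\to\cI$, which gives $\hat\Xi\to\Xi_*$. Lemma~\ref{lem:expand} gives
\begin{equation}\label{eq:onestep}
\sqrt N\hat A^T\Psi(\hat\theta_0)=W_N-\cI_N\sqrt N(\hat\theta_0-\theta)+o_p(1).
\end{equation}
Therefore $\sqrt N(\hat\theta-\theta)=\cI^{-1}W_N+o_p(1)$, and Lemma~\ref{lem:central} applies.

In case (X), the last coordinate of $\hat\theta_0-\theta$ is zero, and we use the first $p$ coordinates of \eqref{eq:onestep}. In the setting of Remark~\ref{rem:Z}, the last coordinate is $O_p((Nn)^{-1/2})=o_p(N^{-1/2})$, and the same argument applies. Finally, sequences from $\cU_N(R)$ satisfy C1--C3 with the same limits, so the proof covers them too.
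\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:prooflower}

\emph{A submodel.}
Take $\delta=N^{-1/2}\log N$ in \eqref{eq:law}. Fix $h$, with $h_2=0$ in case (X). For $0\le s\le1$, put
\[
\theta_s=\theta+sh/\sqrt N,\qquad \phi_s=s(c_1/\kappa-1)h_2/\sqrt N .
\]
A subscript $s$ on other quantities means evaluation at $\theta_s$, and dots now denote $d/ds$. Let $L_s$ solve $\dot L_s=-L_s\dot\beta a_s^T$ with $L_0=I_p$. Put $v_s=\kappa_se^{\phi_s}$. Let $P_s$ be the law of the data
\begin{equation}\label{eq:path}
\tX=TL_s-\sqrt{v_s}\,\xi_0a_s^T,\qquad Y=\tX\beta_s+\sqrt{v_s}\,\xi_0,\qquad E_l=e^{(\omega_s+\phi_s)/2}\xi_l,
\end{equation}
with the control runs unchanged.

Both $L_s-I$ and $L_s^{-1}-I$ have the form $O(N^{-1/2})D$. Also $C_s^{-1}=(e^{-\omega_s}I+\beta_s\beta_s^TD)D^{-1}$. Consequently, even when some $n_i\to\infty$,
\begin{equation}\label{eq:near}
C^{-1}L_s^{-T}C_s,\quad C^{1/2}L_sC^{-1/2}\quad\text{and}\quad C^{1/2}C_s^{-1}C^{1/2}\quad\text{all equal }I+O(N^{-1/2}).
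\end{equation}
So, for large $N$, the matrix $\Upsilon_s=(1+\delta)L_s^TCL_s-e^{\phi_s}C_s$ is nonnegative definite and of order $\delta$. Comparing means and covariances shows that $P_s$ is model \eqref{eq:model} with parameter $\theta_s$, covariance $e^{\phi_s}\Sigma$, control factor $e^{-\phi_s}\sigma_Z^2$, and the random fingerprint matrix
\[
X'=XL_s+\Sigma^{1/2}\Gamma\Upsilon_s^{1/2}.
\]
Note that $\|X'-X\|=o_p(N^{1/3})$, and that $\phi_s=0$ in cases (X) and (Z).

Let $\bar P_h$ be the law obtained by applying an independent Haar rotation to data from $P_1$. It is a mixture of laws from the model. For $R$ large enough, depending on $h$, the mixing distribution gives mass $1-o(1)$ to $\cU_N(R)$.

\emph{The score.}
Solve \eqref{eq:path} for $T$ and the $\xi_l$, and differentiate with the data fixed. By \eqref{eq:dots} and the choice of $L_s$ and $\phi_s$,
\begin{gather*}
\dot T=\frac{\sqrt{v_s}}{\kappa_s}\,\xi_0(\dot\beta+\beta_s\dot\omega)^TC_sL_s^{-1},\\
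\dot\xi_0=-\frac{TL_s\dot\beta}{\sqrt{v_s}}-\Big\{\frac{c_0\dot\omega}{2\kappa}+O(N^{-1})\Big\}\xi_0,\qquad
\dot\xi_l=-\frac{c_l\dot\omega}{2\kappa}\,\xi_l\quad(l\ge1).
\end{gather*}
The Jacobian of \eqref{eq:path} is deterministic. Hence the score of $P_s$ is the centered version of
\[
-\tr\{(1+\delta)^{-1}C^{-1}(T-X)^T\Sigma^{-1}\dot T\}-\sum_{l=0}^n\xi_l^T\Sigma^{-1}\dot\xi_l .
\]
By \eqref{eq:near}, the terms in $(T-X)\dot\beta$ cancel up to $O_L(\delta)$. The score is therefore $\ell_h+O_L(\delta)$, uniformly in $s$.

In particular, the Fisher information along this Gaussian path is bounded. Between any two of its points, the mean moves by $O(1)$ in Mahalanobis norm, and the covariance moves by $O(1)$ in relative Frobenius norm. Each covariance is a Kronecker product with $\Sigma$, so the relative change in operator norm is $O(N^{-1/2})$. The formula for Gaussian likelihood ratios then gives
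\begin{equation}\label{eq:chi2}
\sup_s\E_s(dP_0/dP_s)^2\le K .
\end{equation}

\emph{Local asymptotic normality.}
For every $s$, the $\sigma$-field $\cG$ is generated by the inner products of the data vectors. The Haar-averaged density is a function of these inner products. Its logarithmic derivative $\bar\ell_s$ is the conditional expectation of the score given $\cG$ under $P_s$.

Under $P_s$, the solved variables $T,\xi_l$ have the law \eqref{eq:law}. Moreover, $\Psi(\theta_s)$ is the same function of them as $\Psi$, up to changes $O(N^{-1/2})$ in its coefficients. Lemma~\ref{lem:central} therefore gives
\[
\sup_s\E_s\big\{\bar\ell_s-\sqrt N\,h^TA_N^T\Psi(\theta_s)\big\}^2\longrightarrow0 .
\]
By \eqref{eq:chi2} and the Cauchy--Schwarz inequality, this difference also tends to zero in $L^1(P_0)$, uniformly in $s$. Integrate over $s$ and use Lemma~\ref{lem:expand}. Under $\bar P_0$, which agrees with $P_0$ on $\cG$, we obtain
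\[
\log\frac{d\bar P_h}{d\bar P_0}=\int_0^1\bar\ell_s\,ds=h^TW_N-\tfrac12h^T\cI h+o_p(1),\qquad W_N\stackrel{D}{\longrightarrow}\cN(0,\cI).
\]

So $(\bar P_h)$ is locally asymptotically normal, and the target under $\bar P_h$ is $\beta_h=\beta+h_1/\sqrt N$. The efficient covariance for $h_1$ in the limit experiment is $\Xi_*$. We apply the convolution and minimax theorems of H\'ajek and Le Cam \citep[Theorems~3.11.2 and~3.11.5]{VW96}. The first says that if $\sqrt N(\tilde\beta-\beta_h)$ has the same limit law under every $\bar P_h$, then that law has $\cN(0,\Xi_*)$ as a convolution factor. The second says that
\[
\sup_{\mathcal H\text{ finite}}\ \liminf_N\ \max_{h\in\mathcal H}\ \E_{\bar P_h}L\big(\sqrt N(\tilde\beta-\beta_h)\big)\ge\int L\,d\cN(0,\Xi_*).
\]
For bounded $L$, each risk under $\bar P_h$ is at most the supremum over $\cU_N(R)$ plus $o(1)$. This proves (i), and truncation extends it to unbounded $L$. Under the hypothesis of (ii), convergence in law is uniform over $\cU_N(R)$, so it passes to the mixtures $\bar P_h$. This proves (ii). \qed

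\section{Proof of the Results in Section \ref{sec:compare}}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
(i) Let $\Delta_g$ and $\Omega_g$ be the limits of $N^{-1}X^Tg(S)X$ and $N^{-1}T^Tg(S)\Sigma g(S)T$. They exist by Lemmas~\ref{lem:resolvent} and~\ref{lem:sub} and the density of ridge functions. We have $\Xi(g)=\kappa\Delta_g^{-1}\Omega_g\Delta_g^{-1}$.

For $x\in\R^p$, the statistic $f=N^{-1/2}x^TT^Tg(S)\xi_0$ is $\cG$-measurable. Hence $2\E f\ell_h-\E f^2\le\E(\E[\ell_h\mid\cG])^2$. With $h_2=0$, Proposition~\ref{prop:key} gives
\[
2\kappa^{-1/2}x^T\Delta_gh_1-x^T\Omega_gx\le h_1^T\cI_{11}h_1 .
\]
Maximizing over $x$ gives $\Xi(g)^{-1}\preceq\cI_{11}$.

(ii) Put $t=1+\gamma$. Here $H$ is a unit mass at $1$, and $G$ has unit masses at $1$ and $t$. By \eqref{eq:MP}, on the bulk $\zeta=1+\sqrt\gamma e^{i\alpha}$ and $\lambda=t+x$, where $0<\alpha<\pi$ and $x=2\sqrt\gamma\cos\alpha$. Under $w$, the variable $x$ has the semicircle law with variance $\gamma$. We have $|1-\zeta|^2=\gamma$ and $|t-\zeta|^2=\gamma(t-x)$, so $M_j=1+t^j/(t-x)$. Formula \eqref{eq:I11} becomes
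\[
\cI_{11}=1+\frac1t-\frac{\gamma^2}t\int\frac{dw}{2t-x}=1+\frac1t-\frac{\gamma^2}{t\,(t+\sqrt{t^2-\gamma})}>\frac12,
\]
since both $t$ and $\sqrt{t^2-\gamma}$ exceed $\gamma$. Thus $\Xi_*<2$.

By Lemma~\ref{lem:sub}, the limiting cross measure of $u$ and $v$ vanishes, and $\nu_u$ is concentrated on $\cB\cup\{0\}$. On $\cB$, we have $d\nu_v/d\nu_u=t/(t-x)\ge1/2$. As $z\uparrow0$, the negative root $\zeta(z)$ of \eqref{eq:MP} tends to $1-\gamma$. So \eqref{eq:sub} gives $\nu_u(\{0\})=(\gamma-1)/\gamma=2\nu_v(\{0\})$. Hence $\nu_u\le2\nu_v$. Since $\Sigma\succeq t\,vv^T$, every $g\ge0$ satisfies
\[
\Xi(g)\ge\frac{t\,(\int g\,d\nu_v)^2}{(\int g\,d\nu_u+\int g\,d\nu_v)^2}\ge\frac t9 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GLS}]
The upper bound is Proposition~\ref{prop:compare}(i) with $g\equiv1$. For $\lambda\in\cB$ and $h\in\R^p$,
\[
h^T(M_{-1}-M_0M_1^{-1}M_0)h=\min_{x\in\R^p}\int\frac{\gamma t}{|t-\zeta(\lambda)|^2}\,(h/t-x)^TdG(t)\,(h/t-x).
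\]
This is nonnegative, so \eqref{eq:I11} gives the lower bound. For fixed $\lambda$, the factor $\gamma/|t-\zeta(\lambda)|^2$ is bounded above and away from zero on $[t_0,1/t_0]$. Hence the minimum vanishes if and only if it vanishes without that factor, that is, if and only if $h^T(G_{-1}-G_0G_1^{-1}G_0)h=0$. Since $w(\cB)>0$, the equality statement follows.
\end{proof}

\end{document}
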